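# Discrete soliton ratchets: a necessary and sufficient condition on the driving field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Directed motion of kinks in the damped and AC-driven discrete sine-Gordon lattice is studied without a collective-coordinate approximation. Transport is known to require that the drive break the symmetry $E(t+T/2)=-E(t)$. We prove the converse: at every coupling and every positive damping, every analytic waveform that breaks this symmetry transports kinks for suitable amplitudes and frequencies. For a biharmonic drive with an even overtone, this holds at every frequency and at every phase except possibly one explicit value modulo $\pi$. Transport occurs at large amplitude $A$, where the kinks are stable and share one mean velocity. To leading order this velocity is $A^{-3/4}$ times an explicit oscillating function of $A$.

PACS: 05.45.Yv, 05.60.Cd

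## I. Introduction

A nonlinear system driven by a force of zero mean can carry a current when the symmetries relating opposite velocities are broken [1,2]. For topological solitons this ratchet effect was predicted in the sine-Gordon equation with a biharmonic drive [3,4] and observed in long Josephson junctions [5].

On a lattice the kink must also overcome the Peierls-Nabarro barrier. Zolotaryuk and Salerno [6] derived necessary conditions for transport in the discrete sine-Gordon (DSG) equation from a point-particle reduction. Their simulations showed depinning, phase locking and diffusive motion, but no transport at very weak coupling. Later simulations reached couplings near $0.09$ [7]. A theory with two collective coordinates [8] reproduces many of these features and is quantitative at strong coupling and weak drive.

These works do not decide whether symmetry breaking is *sufficient*. Symmetry arguments do not show that an allowed current is nonzero [9], and hidden symmetries suppress the current in some ratchets [10]. On a lattice, pinning is a further obstacle. We know of no published proof that the DSG equation has a kink ratchet.

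Here we prove sufficiency for the full infinite lattice, with no restriction on coupling or positive damping. We use the fact that a strong drive nearly averages out the on-site potential. This idea comes from high-frequency averaging for continuous kinks [11–13] and for particle ratchets [14]. We instead keep the frequency fixed and use stationary phase, as in the analysis of a single Josephson junction [15]. The stability proof adapts the modulation method (see, e.g., [16]) and the cone condition of inertial manifold theory [17].

Section II introduces the model and states the results. Section III derives the kink velocity. Section IV treats its dependence on the waveform, and Section V the biharmonic drive. Section VI contains the conclusions.

## II. The model

We consider
$$\ddot u_n-\kappa\Delta u_n+\sin u_n+\alpha\dot u_n+E(t)=0,\qquad n\in\mathbb Z,\qquad E(t)=Af(\omega t). \tag{1}$$
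Here $\kappa,\alpha,\omega>0$ and $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$. The waveform $f$ is smooth, with zero mean and minimal period $2\pi$, and $T=2\pi/\omega$.

We write $\langle\cdot\rangle$ for the average over a period, and $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $\ell^2(\mathbb Z)$. The continuum kink is $K(x)=4\arctan e^x$.

### A. Symmetry properties

Suppose that
$$f(\tau+\pi)=-f(\tau). \tag{2}$$
Then $u_n(t)\mapsto2\pi-u_{-n}(t+T/2)$ maps solutions to solutions and kinks to kinks, and it reverses the velocity. No direction is preferred. This is the lattice form of the necessary condition of Ref. [6].

### B. Kink velocity under a strong drive

Let $g$ be the periodic solution of zero mean of
$$\ddot g+\alpha\dot g=-f(\omega t).$$
Assume that the zeros $t_j$ of $\dot g$ in one period are simple, and define
$$w_j=\frac1T\sqrt{\frac{2\pi}{|\ddot g(t_j)|}}\;\exp i\Big[Ag(t_j)+\frac\pi4\operatorname{sgn}\ddot g(t_j)\Big],$$
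$$Z(A)=\sum_jw_j,\qquad \Phi(A)=\sum_{j,l}\Gamma(t_j-t_l)\operatorname{Im}(w_j\bar w_l).$$
The kernel $\Gamma$ is odd and $T$-periodic. For $0\le t\le T$,
$$\Gamma(t)=\sum_{k\ge1}\frac{2\sin k\omega t}{k\omega(k^2\omega^2+\alpha^2)}=\frac{T}{2\alpha^2}\left[1-\frac{2t}T-\frac{\sinh\alpha(T/2-t)}{\sinh(\alpha T/2)}\right]. \tag{3}$$
By strict convexity of $\sinh$ on $(0,\infty)$, $\Gamma$ vanishes only at multiples of $T/2$.

**Theorem 1.** *Fix $\kappa,\alpha,\omega,f$ as above and $\delta>0$. There are $A_0,\eta,\gamma,C>0$ such that the following holds whenever $A\ge A_0$ and $|Z(A)|\ge\delta$.*

*Equation (1) has a spatially uniform $T$-periodic solution $u_*(t)$ with*
$$\rho:=\langle\cos u_*\rangle=|Z|A^{-1/2}+O(A^{-1}\log A).$$
*Put $h=\sqrt{\rho/\kappa}$ and*
$$d(t,X)=\|u(t)-u_*(t)-K(h(\cdot-X))\|+\|\dot u(t)-\dot u_*(t)\|.$$
*Let $u$ be any solution with $d(t_0,X_0)\le\eta$ for some $t_0$ and $X_0$.*

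*(i) The kink persists. There is a position $X(t)$ such that, for $t\ge t_0$,*
$$d(t,X(t))\le C\big(\eta\,e^{-\gamma A^{-1/2}(t-t_0)}+A^{-3/8}\big).$$

*(ii) There is a velocity $v$ for which $X(t)-vt$ stays bounded. It is the same for all these solutions, it is continuous in $A$, and*
$$v=\frac{\pi\sqrt\kappa}{8}\,\frac{\Phi(A)}{|Z(A)|^{1/2}}\,A^{-3/4}+O(A^{-1}). \tag{4}$$

*(iii) If $vT=k/l$ is rational, then $u$ converges to a phase-locked kink satisfying $u_{n+k}(t+lT)=u_n(t)$.*

Antikinks are obtained by $n\to-n$ and have velocity $-v$.

### C. Conditions for transport

Call a set of amplitudes *recurrent* if, for some $L_1,L_2>0$, every sufficiently distant interval of length $L_2$ contains an interval of length $L_1$ lying in the set. Below, $v$ is the velocity of Theorem 1.

**Theorem 2.** *Let $f$ be real analytic and let $\kappa,\alpha>0$ be arbitrary.*

*(a) If (2) holds, then $v=0$ whenever Theorem 1 applies.*

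*(b) If (2) fails, there is $\sigma_0(f)>0$ such that, for every $\omega<\sigma_0\alpha$, $v>0$ on a recurrent set of amplitudes and $v<0$ on another.*

For the drive of Ref. [6] the restriction on the frequency can be removed.

**Theorem 3.** *Let $f(\tau)=E_1\cos\tau+E_2\cos(m\tau+\theta)$, with $m$ even and $E_1,E_2>0$. Let $\kappa,\alpha,\omega>0$ be arbitrary, and suppose that*
$$\theta\not\equiv\theta_0:=m\arctan\frac\alpha\omega-\arctan\frac{\alpha}{m\omega}\pmod\pi. \tag{5}$$
*Then, for all but finitely many ratios $E_2/E_1$, $v\neq0$ on a recurrent set of amplitudes. For $m=2$, each sign of $v$ occurs on a recurrent set.*

## III. Derivation of the kink velocity

This section proves Theorem 1. The constants $C,\gamma>0$ may change from line to line. They depend on $\kappa,\alpha,\omega,f,\delta$, but not on $A$ or on time. We put $\varepsilon=A^{-1/2}$ and take $A$ large.

### A. The oscillating background

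Choose the time origin so that $\dot g(0)\ne0$. The stationary phase method [18] gives, uniformly for $0\le t\le T$,
$$\int_0^te^{iAg}=\varepsilon T\sum_{t_j<t}w_j+O\Big(\min\Big\{\varepsilon,\frac{\varepsilon^2}{\min_j|t-t_j|}\Big\}\Big).$$
Integrating by parts against $\chi\in C^1[0,T]$, we obtain
$$\Big|\int_0^t\chi e^{iAg}\Big|\le C\varepsilon\|\chi\|_{C^1},\qquad \langle\chi e^{iAg}\rangle=\varepsilon\sum_jw_j\chi(t_j)+O(\varepsilon^2\log A)\|\chi\|_{C^1}. \tag{6}$$

For periodic $\chi$ of zero mean, let $\mathcal G\chi$ be the periodic solution of zero mean of $\ddot x+\alpha\dot x=\chi$. One integration of this equation gives
$$\|\mathcal G\chi\|_{C^1}\le C\sup_t\Big|\int_0^t\chi\Big|. \tag{7}$$

We seek $u_*=Ag+\beta+b(t)$, where $\beta$ is constant, $b$ is periodic with zero mean, and $\|b\|_{C^1}\le C_0\varepsilon$. By (6),
$$\langle e^{i(Ag+b)}\rangle=\varepsilon Z+O(\varepsilon^2\log A),$$
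which has modulus at least $\delta\varepsilon/2$. Define $\beta(b)$ modulo $2\pi$ by requiring $\langle e^{i(Ag+\beta+b)}\rangle$ to be real and positive. Equation (1) then becomes
$$b=-\mathcal G\sin(Ag+\beta(b)+b).$$

By (6) and (7), the right side maps the ball into itself for a suitable $C_0$. By (6), the map $b\mapsto e^{i\beta(b)}$ has Lipschitz constant at most $C/\delta$. The right side therefore has Lipschitz constant $O(\varepsilon)$. There is a unique fixed point in the ball, and it is continuous in $A$.

Put $q=e^{iu_*}$. Then $\langle q\rangle=\rho$ has the stated asymptotics, and $h^2$ is comparable to $\varepsilon$. We also define
$$P=\mathcal G(q-\rho),\qquad p=\dot P,\qquad\text{so that}\quad |P|+|p|\le Ch^2. \tag{8}$$

### B. Removal of the large oscillating force

For complex $z$, let $\Lambda_z(\varphi)=\operatorname{Im}[z(e^{i\varphi}-1)]$. A prime on $\Lambda$ denotes its derivative in $\varphi$. The difference $\varphi=u-u_*$ satisfies
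$$\ddot\varphi+\alpha\dot\varphi=\kappa\Delta\varphi-\Lambda_q(\varphi). \tag{9}$$
The right side is globally Lipschitz on the affine space $K(h\,\cdot)+\ell^2$. Solutions are thus global and unique in both time directions.

Make the invertible sitewise change of variables
$$\varphi=W-\Lambda_P(W),\qquad y=\dot\varphi+\Lambda_p(\varphi). \tag{10}$$
Since $\dot p+\alpha p=q-\rho$, the function $q$ drops out:
$$\dot W=y+R_1,\qquad \dot y=-\alpha y+\kappa\Delta W-\rho\sin W-\kappa\Delta\Lambda_P(W)+R_2, \tag{11}$$
where
$$R_1=\frac{\Lambda_P'(W)y+\Lambda_p(W)-\Lambda_p(\varphi)}{1-\Lambda_P'(W)},\qquad R_2=\rho(\sin W-\sin\varphi)+\Lambda_p'(\varphi)\,[y-\Lambda_p(\varphi)].$$
By (8) and Taylor's formula,
$$|\partial_yR_i|\le Ch^2,\qquad|\partial_WR_i|\le C(h^4+h^2|y|). \tag{12}$$
At $y=0$, with every $\Lambda$ evaluated at $W$,
$$R_1=\Lambda_p'\Lambda_P+O(h^6|e^{iW}-1|),\qquad R_2=\rho\Lambda_P\cos W-\Lambda_p'\Lambda_p+O(h^6|e^{iW}-1|). \tag{13}$$

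### C. An energy estimate

For real $\xi$, put
$$U_n=K(hn-\xi),\quad\psi_n=K'(hn-\xi),\quad\psi_n'=K''(hn-\xi),\quad H=-\kappa\Delta+\rho\cos U.$$
We have $K''=\sin K$ and $|e^{iK}-1|=K'=2\operatorname{sech}x$. Each higher derivative of $K$ is bounded by a multiple of $K'$. Since $\rho=\kappa h^2$, it follows that, at every site,
$$\kappa\Delta U-\rho\sin U=\tfrac{\kappa h^4}{12}K''''+O(h^6\psi),\qquad|H\psi|+|H\Lambda_P(U)|\le Ch^4\psi,\qquad|\Delta\psi|\le Ch^2\psi. \tag{14}$$
Sums are compared with integrals by
$$\Big|h\sum_nG(hn)-\int G\Big|\le h\int|G'|. \tag{15}$$
In particular, $h\|\psi\|^2=8+O(h)$.

Consider pairs $(r,y)$ for which $\zeta=\alpha r+y$ is orthogonal to $\psi$. With $(\nabla r)_n=r_{n+1}-r_n$, define
$$\mathcal E=\tfrac12\|y\|^2+\tfrac12\|\zeta\|^2+(Hr,r),\qquad\mathcal D=\|y\|^2+\|\nabla r\|^2+h^2\|r\|^2,\qquad B=\|r\|+\|y\|.$$
The operator $H$ is bounded and $H\ge-\rho$. Hence $\mathcal E$ is comparable to $B^2$, and $\gamma h^2\mathcal E\le\mathcal D\le C\mathcal E$.

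**Lemma 1.** *Let $|\dot\xi|$ be below a small constant independent of $A$, and let $\lambda(t)$ be a scalar. Suppose that*
$$\dot r=y+\lambda\psi+a,\qquad\dot y=-\alpha y-Hr+c+\Delta\nu,\qquad(\zeta,\psi)=0.$$
*Then*
$$\alpha\lambda\|\psi\|^2=-(\alpha a+c,\psi)+(r,H\psi)-(\nu,\Delta\psi)+\dot\xi\,(\zeta,\psi'), \tag{16}$$
$$\dot{\mathcal E}\le-\gamma\mathcal D+C\big(h^{-2}\|a\|^2+h^{-2}\|c\|^2+\|\nu\|^2+h^5\lambda^2\big). \tag{17}$$

*Proof.* We have $\dot\zeta=\alpha\lambda\psi-Hr+\alpha a+c+\Delta\nu$. Differentiating the constraint gives (16), for any value of $\dot\xi$. Differentiating $\mathcal E$ gives
$$\dot{\mathcal E}=-\alpha\big[\|y\|^2+(Hr,r)\big]+(c+\Delta\nu,y+\zeta)+(a,\alpha\zeta+2Hr)+2\lambda(r,H\psi)+(\dot Hr,r). \tag{18}$$

We first bound the bracket from below. The operator $-\partial_x^2+\cos K=-\partial_x^2+1-2\operatorname{sech}^2x$ has spectrum $\{0\}\cup[1,\infty)$ and kernel spanned by $K'$. Its quadratic form at $\hat r$ is thus at least $\int\hat r^2-\frac18(\int\hat rK')^2$. The form is also at least $\int(\hat r'^2-\hat r^2)$. Combining these bounds with weights $2/3$ and $1/3$ gives
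$$\int(\hat r'^2+\hat r^2\cos K)\ge\tfrac13\|\hat r\|_{H^1}^2-\tfrac1{12}\Big(\int\hat rK'\Big)^2.$$
Let $\hat r$ be the piecewise linear function with $\hat r(hn-\xi)=r_n$. Apply (15) to $\hat r^2\cos K$ and to $\hat rK'$. For small $h$ we get
$$(Hr,r)\ge\gamma\big(\|\nabla r\|^2+h^2\|r\|^2\big)-Ch^3(r,\psi)^2.$$
The constraint gives $h(r,\psi)^2\le C\|y\|^2$. So the bracket in (18) is at least $\gamma\mathcal D$.

For the other terms we use $B\le Ch^{-1}\mathcal D^{1/2}$, $\|H\psi\|\le Ch^{7/2}$ and one summation by parts in $(\Delta\nu,r)$. Their sum is at most
$$C\big(h^{-1}\|a\|+h^{-1}\|c\|+\|\nu\|+h^{5/2}|\lambda|\big)\mathcal D^{1/2}+C|\dot\xi|\mathcal D.$$
Young's inequality gives (17). ∎

### D. Stability and drift

Near the kink, the change of variables (10) moves $(\varphi,\dot\varphi)$ by $O(h^{3/2})$ in $\ell^2$. Write $W=U+r$ and fix $\xi$ by the condition $(\alpha r+y,\psi)=0$.

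The $\xi$-derivative of this condition is $\alpha\|\psi\|^2-(\zeta,\psi')$, which is at least $\gamma/h$ when $B$ is small. The initial data therefore admit such a decomposition with $B\le C(\eta+h^{3/2})$. It continues differentiably while $B\le\eta_0$, where $\eta_0$ is a small constant. We set $X=\xi/h$.

System (11) now has the form in Lemma 1, with $\lambda=\dot\xi$ and
$$a=\Lambda_p'\Lambda_P+a_1,\qquad \nu=-\kappa[\Lambda_P(W)-\Lambda_P(U)],$$
$$c=(\kappa\Delta U-\rho\sin U)+H\Lambda_P-\Lambda_p'\Lambda_p+c_1+c_2.$$
Here a $\Lambda$ without an argument is evaluated at $U$, and $c_2=-\rho(\sin W-\sin U-r\cos U)$. By (12) and (13),
$$\|a_1\|+\|c_1\|\le C(h^2\|y\|+h^4\|r\|+h^{11/2}),\qquad|c_2|\le Ch^2r^2,\qquad\|\nu\|\le Ch^2\|r\|. \tag{19}$$
By (8) and (14), the remaining terms of $a$ and $c$ are $O(h^4\psi)$, so their norms are $O(h^{7/2})$.

We project these remaining terms on $\psi$, using (14), (15) and
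$$\int K''''K'=0,\qquad\int_0^{2\pi}\Lambda_p'\Lambda_p\,dU=0,\qquad\int_0^{2\pi}\Lambda_p'\Lambda_P\,dU=\pi\operatorname{Im}(P\bar p).$$
We also have $(H\Lambda_P,\psi)=(\Lambda_P,H\psi)=O(h^5)$. Multiplying (16) by $h$ then gives
$$\dot\xi\,\big[8\alpha+O(h+h^{1/2}B)\big]=\alpha\pi\operatorname{Im}(\bar P\dot P)+O\big(h^5+h^{5/2}\|y\|+h^{9/2}\|r\|+h^3\|r\|^2\big).$$
Since $h^{5/2}\mathcal D^{1/2}\le h^5+\mathcal D$, this implies
$$\dot\xi=\frac\pi8\operatorname{Im}(\bar P\dot P)+O(h^5+\mathcal D). \tag{20}$$

In particular $\dot\xi$ is small, so (17) applies. With (19) it gives $\dot{\mathcal E}\le-\gamma\mathcal D+C(h^2+B^2)\mathcal D+Ch^5$. For small $\eta_0$ and $h$, therefore,
$$\dot{\mathcal E}\le-\gamma\mathcal D+Ch^5,\qquad\mathcal E(t)\le e^{-\gamma h^2(t-t_0)}\mathcal E(t_0)+Ch^3. \tag{21}$$
If $\eta$ is small, $B$ never reaches $\eta_0$. This proves (i).

By (21), the long-time average of $\mathcal D$ is $O(h^5)$. By (20), every limit point of $X(t)/t$ thus equals
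$$\frac{\pi}{8h}\langle\operatorname{Im}(\bar P\dot P)\rangle+O(h^4). \tag{22}$$

It remains to evaluate the average. In terms of the Fourier coefficients $q_k$ of $q$,
$$\langle\operatorname{Im}(\bar P\dot P)\rangle=\sum_{k\ne0}\frac{|q_k|^2}{k\omega(k^2\omega^2+\alpha^2)}.$$
For $0<|k|\le A$, Eq. (6) gives
$$q_k=\varepsilon e^{i\beta}\sum_jw_je^{-ik\omega t_j}+O(|k|\varepsilon^2\log A).$$
The terms with $|k|>A$ contribute $O(A^{-3})$ by Parseval's identity. Using (3), we find
$$\langle\operatorname{Im}(\bar P\dot P)\rangle=\varepsilon^2\Phi(A)+O(\varepsilon^3\log A).$$
Since $\kappa h^2=\varepsilon|Z|+O(\varepsilon^2\log A)$, expression (22) is the right side of (4).

### E. Independence of the initial conditions and phase locking

By (20) and (21), after a time of order $h^{-2}\log(1/h)$ each solution satisfies $B\le Ch^{3/2}$ and $|\dot\xi|\le Ch^3$. Consider two solutions in this regime, the second marked by tildes, on a time interval where $|\tilde X-X|\le2$.

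With $\psi$ and $H$ taken from the first solution, write
$$\tilde W-W=\mu\psi+s,\qquad y_d=\tilde y-y,\qquad(\alpha s+y_d,\psi)=0,\qquad M=\mu h^{-1/2}.$$
In this subsection $\mathcal E$ and $\mathcal D$ refer to the pair $(s,y_d)$, and $\Theta=\mathcal D+h^2M^2$.

We have $\tilde U-U=-(\tilde\xi-\xi)(1+O(h))\psi$. The constraints on the two solutions give $(\zeta,\psi)=0$ and $(\tilde\zeta,\psi)=(\tilde\zeta,\psi-\tilde\psi)=O(h|\tilde\xi-\xi|)$. Consequently
$$M=-h^{1/2}(\tilde X-X)(1+O(h)),\qquad\mathcal E\le Ch^3. \tag{23}$$

Subtract the two copies of (11). The pair $(s,y_d)$ satisfies the system of Lemma 1 with $\lambda=-\dot\mu$ and
$$a=\tilde R_1-R_1+\mu\dot\xi\psi',\qquad\nu=-\kappa[\Lambda_P(\tilde W)-\Lambda_P(W)],$$
$$c=\tilde R_2-R_2-\mu H\psi-\rho\big[\sin\tilde W-\sin W-(\tilde W-W)\cos U\big].$$
At every site, $W$ and $\tilde W$ are within $Ch$ of $U$. Also $\|\tilde W-W\|\le Ch^{-1}\Theta^{1/2}$. Equations (12) and (14) then give
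$$\|a\|+\|c\|\le Ch^2\Theta^{1/2},\qquad\|\nu\|\le Ch\Theta^{1/2}.$$
From (16) and (17),
$$|\dot M|\le Ch^2\Theta^{1/2},\qquad\Big|\frac{d}{dt}M^2\Big|\le Ch\Theta,\qquad\dot{\mathcal E}\le-\gamma\mathcal D+Ch^2\Theta.$$

If $\mathcal E\ge M^2$, then $\Theta\le C\mathcal D$. In that case $\mathcal E-M^2$ decreases and $\dot{\mathcal E}\le-\gamma h^2\mathcal E$. Thus **the cone $\mathcal E\le M^2$ is forward invariant, and outside it the difference of the two solutions decays exponentially.**

*Ordering.* By (23), a pair with $\tilde X-X=1$ lies in the cone. Inside the cone, $M=0$ forces the two solutions to coincide, which backward uniqueness excludes. So $\tilde X-X$ cannot pass from $1$ to $0$. Apply this to the lattice translates of one solution, and then exchange the two solutions. For any two solutions past their transients, with no restriction on their distance, we obtain
$$\big|(\tilde X-X)(t)-(\tilde X-X)(t_1)\big|\le2\qquad(t\ge t_1). \tag{24}$$

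*Velocity.* Take $\tilde X(t)=X(t+iT)$ and put $x_i=X(t_1+iT)-X(t_1)$. Then (24) reads $|x_{i+j}-x_i-x_j|\le2$. Hence $vT=\lim x_i/i$ exists and
$$|x_i-ivT|\le2. \tag{25}$$
By (24), $v$ is the same for all solutions. For initial data depending continuously on $A$, each $x_i$ is continuous in $A$, so (25) makes $v$ continuous. Together with (22), this proves (ii).

*Locking.* Let $vT=k/l$, and compare $u$ with $\tilde u_n(t)=u_{n+k}(t+lT)$. By (25), $|\tilde X-X|\le2$ at all late times. There are two cases.

- If the pair never enters the cone, the difference decays exponentially.
- If it enters the cone, then either $\tilde u=u$, or $\tilde X-X$ keeps one sign and controls the norm of the difference. The sum of $(\tilde X-X)(t+ilT)$ over $i$ telescopes, and its partial sums are bounded by (25).

In both cases the norms of the differences at times $t+ilT$ are summable. The states $u_{\cdot+ik}(t+ilT)$, together with their time derivatives, form a Cauchy sequence. Its limit is a phase-locked kink. This proves (iii) and completes the proof of Theorem 1. ∎

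## IV. Dependence on the shape of the drive

### A. A criterion for nonzero velocity

**Lemma 2.** *Let the zeros of $\dot g$ be simple. Suppose that, in each period, $g$ has a single global maximum $t_+$ and a single global minimum $t_-$, and that $t_+-t_-\not\equiv T/2\pmod T$. Then $v\ne0$ on a recurrent set of amplitudes. If, in addition, no local maximum of $g$ has the same value as a local minimum, then each sign of $v$ occurs on a recurrent set.*

*Proof.* Both $Z$ and $\Phi$ are finite sums of exponentials in $A$. The frequency $g(t_+)$ occurs once in $Z$, so $Z\not\equiv0$. The highest frequency in $\Phi$ is $L=g(t_+)-g(t_-)$, and the corresponding term is
$$-2\,\Gamma(t_+-t_-)\,|w_+w_-|\cos AL.$$
Its coefficient is nonzero by (3), so $\Phi\not\equiv0$.

Pairs of extrema of the same type and equal value contribute nothing to $\Phi$. Under the additional hypothesis, $\Phi$ therefore has no constant term, and so it takes both signs.

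The zeros of $Z$ are isolated. For each sign that $\Phi$ takes, there is thus a point where $\Phi$ has that sign and $Z\neq0$. The pair $(Z,\Phi)$ is almost periodic. For some $\delta>0$, the inequalities $|Z|\ge\delta$ and $\pm\Phi\ge\delta$ then hold on a recurrent set. Equation (4) finishes the proof. ∎

### B. Symmetric waveforms

We prove Theorem 2(a). Under (2), $g(t+T/2)=-g(t)$. Uniqueness of the fixed point in Sec. III A gives $q(t+T/2)=\overline{q(t)}$. The map $\varphi_n(t)\mapsto2\pi-\varphi_{-n}(t+T/2)$ then preserves Eq. (9) and the class of solutions in Theorem 1. It reverses their common velocity, so $v=0$. ∎

### C. Asymmetric waveforms

We prove Theorem 2(b). Let $F$ be the primitive of $-f$ with zero mean, and put $\sigma=\omega/\alpha$. Then
$$g(t)=\frac{F_\sigma(\omega t)}{\alpha\omega},\qquad F_\sigma(\tau)=\int_0^\infty e^{-x}F(\tau-\sigma x)\,dx.$$
We show that, for all small $\sigma$, the critical points of $F_\sigma$ are nondegenerate, have distinct values, and never differ by $\pi$. Lemma 2 then applies in full.

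*Auxiliary polynomials.* Define
$$\Pi_n(x)=\frac1{n!}\int_0^\infty e^{-x'}(x-x')^n\,dx'=\sum_{i=0}^n(-1)^{n-i}\frac{x^i}{i!}.$$
Then $\Pi_n'=\Pi_{n-1}$, and $\Pi_n>0$ for even $n$. For odd $n$, $\Pi_n$ is increasing and has a single zero $x_n$, which is simple and positive. Grouping the terms in pairs shows that $\Pi_n(x)>0$ for $x>n$, so $x_n\le n$. Therefore
$$\Pi_{n+2}(x_n)=\frac{x_n^{n+1}}{(n+1)!}\Big(\frac{x_n}{n+2}-1\Big)<0,$$
and $x_1<x_3<\cdots$. We conclude that
$$\Pi_n(x_j)\ne0\qquad\text{for odd $j$ and all }n\ne j. \tag{26}$$

*Critical points.* For small $\sigma$, the critical points of $F_\sigma$ lie near the finitely many zeros of $F'$. Translate one such zero to the origin and write $F_n=F^{(n)}(0)$. Let $\ell\ge2$ be the first positive index with $F_\ell\neq0$. Taylor's formula gives, for every $N$ and locally in $C^2$ with respect to $x$,
$$F_\sigma(\sigma x)=\sum_{n\le N}F_n\sigma^n\Pi_n(x)+O(\sigma^{N+1}). \tag{27}$$
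It also gives
$$F_\sigma'(\tau)=F_\ell\,\sigma^{\ell-1}\Pi_{\ell-1}(\tau/\sigma)+O\big((|\tau|+\sigma)^\ell\big).$$

The last formula confines the nearby critical points to $|\tau|\le R\sigma$, for a large fixed $R$. By (27), there is none if $\ell$ is odd. If $\ell$ is even there is exactly one. It is nondegenerate and lies at
$$\tau(\sigma)=\sigma\big(x_{\ell-1}+o(1)\big).$$

Now let $\tilde F$ be a translate of $F$ that brings another such zero, of even index $\tilde\ell$, to the origin. Denote the corresponding critical point by $\tilde\tau(\sigma)$.

*Distinct critical values.* Suppose that $F_\sigma(\tau(\sigma))=\tilde F_\sigma(\tilde\tau(\sigma))$ along a sequence $\sigma\to0$. Since $\Pi_\ell>0$, Eq. (27) gives $\tilde F_0=F_0$, $\tilde\ell=\ell$ and $\tilde F_\ell=F_\ell$.

Put $D=\tilde F-F$. If $D\not\equiv0$, analyticity gives a first index $n>\ell$ with $D_n\ne0$. The two critical points are both minimizers, or both maximizers, on $[-R\sigma,R\sigma]$. The difference of the critical values thus lies between $D_\sigma(\tau(\sigma))$ and $D_\sigma(\tilde\tau(\sigma))$. Both of these equal
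$$D_n\sigma^n\big[\Pi_n(x_{\ell-1})+o(1)\big].$$
By (26) the difference is nonzero, a contradiction. So $\tilde F\equiv F$, which contradicts the minimality of the period.

*No critical points half a period apart.* Suppose that two critical points differ by $\pi$ along a sequence $\sigma\to0$. Passing to a subsequence, we may take $\tilde F=F(\cdot+\pi)$ and $\tilde\tau(\sigma)=\tau(\sigma)$. Then $x_{\tilde\ell-1}=x_{\ell-1}$, so $\tilde\ell=\ell$.

Put $D=\tilde F-\lambda F$ with $\lambda=\tilde F_\ell/F_\ell$. Then $D_\sigma'(\tau(\sigma))=0$. If $D$ is not constant, its first nonzero derivative at the origin has order $n>\ell$, and
$$D_\sigma'(\tau(\sigma))=D_n\sigma^{n-1}\big[\Pi_{n-1}(x_{\ell-1})+o(1)\big]\neq0$$
by (26). Hence $D$ is constant and $f(\tau+\pi)=\lambda f(\tau)$. This forces $\lambda=\pm1$. The value $1$ contradicts the minimality of the period, and the value $-1$ is the excluded symmetry (2). ∎

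## V. Application to the biharmonic drive

We prove Theorem 3. In the variable $\tau=\omega t+\arctan(\alpha/\omega)$,
$$g=g_1\cos\tau+g_m\cos(m\tau+\vartheta),\qquad\vartheta=\theta-\theta_0,$$
where
$$g_1=\frac{E_1}{\omega\sqrt{\omega^2+\alpha^2}},\qquad g_m=\frac{E_2}{m\omega\sqrt{m^2\omega^2+\alpha^2}}.$$
Condition (5) says that $\sin\vartheta\ne0$. We verify the hypotheses of Lemma 2.

*No extrema half a period apart.* Since $m$ is even, $g'(\tau)=g'(\tau+\pi)=0$ implies $\sin\tau=\sin(m\tau+\vartheta)=0$. This gives $\sin\vartheta=0$, which is excluded.

*Nondegeneracy.* For the same reason, $\sin(m\tau+\vartheta)\neq0$ at a critical point. Critical points therefore solve
$$\frac{g_m}{g_1}=-\frac{\sin\tau}{m\sin(m\tau+\vartheta)}.$$
A critical point is degenerate only if $g_m/g_1$ is a critical value of the right side. That side is a nonconstant rational function of $e^{i\tau}$, so only finitely many ratios are excluded.

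*Unique global extrema.* Reflecting $\tau$ if necessary, write the overtone as $\cos m(\tau-\tau_0)$ with $0<\tau_0<\pi/m$. Among the points where the overtone takes a given value, the one nearest to the origin lies in $[\tau_0-\pi/m,\tau_0]$. So every global maximum lies in this interval.

We have $g'>0$ on $[\tau_0-\pi/m,0]$ and $g'(\tau_0)<0$. A global maximum thus lies in $(0,\tau_0)$ and satisfies
$$\frac{\sin m(\tau_0-\tau)}{\sin\tau}=\frac{g_1}{mg_m}.$$
The logarithmic derivative of the left side is
$$-m\cot m(\tau_0-\tau)-\cot\tau<m\cot m\tau-\cot\tau<0,$$
so the maximum is unique. The function $-g(\tau+\pi)$ has the same form with $\vartheta$ replaced by $\vartheta+\pi$. Hence the global minimum is unique too.

*Both signs for $m=2$.* There are at most four critical points. Every local maximum is then adjacent to every local minimum and is strictly higher. Lemma 2 completes the proof. ∎

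For $m=2$, condition (5) involves the phase
$$\tan\theta_0=\frac{\alpha}{2\omega}\Big(3+\frac{\alpha^2}{\omega^2}\Big).$$
This is the phase lag found perturbatively for the weakly driven continuum equation [3,6]. It lies strictly between $0$ and $\pi/2$. The phases $\theta=0$ and $\theta=\pm\pi/2$, singled out by the limiting symmetries of Ref. [6], thus give transport at every finite positive damping.

When $g$ has only two extrema per period, Eq. (4) becomes
$$v=-\frac{\pi\sqrt\kappa}{4}\,\frac{\Gamma(t_+-t_-)\,|w_+w_-|\cos AL}{\big(|w_+|^2+|w_-|^2+2|w_+w_-|\sin AL\big)^{1/4}}\;A^{-3/4}+O(A^{-1}).$$
If the curvatures at the two extrema differ, $Z$ stays away from zero and this formula holds for all large $A$. The current then reverses infinitely often. By continuity of $v$ and Theorem 1(iii), every sufficiently small rational value of $vT$ is realized by a phase-locked kink.

## VI. Conclusions

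The symmetry condition of Ref. [6] has been shown to be sufficient as well as necessary. For analytic waveforms, the half-period symmetry (2) is the only obstruction to a kink ratchet when amplitude and frequency may be chosen. This holds at every coupling and every positive damping, including the very discrete lattices in which Ref. [6] found no transport at the amplitudes explored.

A strong drive widens the kink to a size of order $A^{1/4}$. Pinning is then too weak to stop the drift produced by the forced vibration of the profile. The mean velocity is the same throughout an $\ell^2$ neighborhood of the kink whose radius does not depend on $A$, and it is given by Eq. (4).

The results concern the infinite lattice at large amplitude, and the threshold $A_0$ has not been made explicit. They do not describe the depinning and chaotic regimes of Refs. [6–8] or the widths of the locking plateaux. At $\theta\equiv\theta_0\pmod\pi$ the leading term of Eq. (4) vanishes, and transport at that phase remains undecided.
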